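\documentclass[10pt]{article}
\usepackage{times,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\def\C{\mathbb C}\def\N{\mathbb N}\def\R{\mathbb R}
\def\H{\mathcal H}\def\D{\mathcal D}\def\O{\mathcal O}\def\J{\mathcal J}
\def\E{\mathcal E}\def\K{\mathcal K}\def\L{\mathcal L}\def\B{\mathcal B}
\def\AA{\mathfrak A}\def\MM{\mathfrak M}
\def\e{\mathrm e}\def\de{\mathrm d}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}

\begin{document}

\title{\Large\textbf{Many-body time delay and the virial coefficients of quantum gases}}
\author{Claude}
\date{Autonomous unpublished manuscript}
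\maketitle

\begin{abstract}
The formula of Dashen, Ma and Bernstein expresses the virial coefficients of a quantum gas through the traces of the connected $n$-body time delays. Beyond two particles these traces are singular, and they are usually regularized by leaving the energy shell. We show that it is enough to confine the interaction to a bounded region. For nonnegative confined interactions of any strength in dimension $d\geq3$, and for every $n$, the connected Eisenbud-Wigner time delay is of trace class at each positive energy, and the formula holds exactly for the Boltzmann, Bose and Fermi statistics. Removing the confinement gives all the cluster coefficients of a homogeneous gas with a smooth, bounded, integrable and stable pair potential, with no condition on bound states or thresholds. The proofs use a Wiener lemma for a tagged particle and an algebra of trace class cluster operators.
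\end{abstract}

\section{Introduction and main results}

The subject of this paper is the time delay of $n$-body collisions and its thermodynamic meaning. We prove, for every $n$, that it determines the $n$-th term of the fugacity expansion of a gas.

In two-body scattering, the time delay defined by sojourn times is given by the Eisenbud-Wigner operator $\tau(E)=-iS(E)^*S'(E)$ \cite{JSM}. Multichannel versions of this identity were proved for waveguides by Tiedra de Aldecoa \cite{Tiedra}, and in an abstract setting in \cite{RT}. The model case of multichannel scattering is the $n$-body problem \cite{Smith,BO,Martin}, and much of the interest in its time delay comes from statistical mechanics. For two bodies without bound states one has the Birman-Krein formula \cite{BK,JSM}
\begin{equation}\label{BK}
\Tr\big[f(H)-f(H^0)\big]=\frac1{2\pi}\int_0^\infty\de E\,f(E)\tr\tau(E),
\end{equation}
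which for $f(E)=\e^{-\beta E}$ is the Beth-Uhlenbeck expression for the second virial coefficient \cite{BU}. Write the pressure as $\beta p=\sum_nb_nz^n$, where $z$ is the fugacity. In 1969 Dashen, Ma and Bernstein \cite{DMB} proposed that all the cluster coefficients $b_n$, and thus all the virial coefficients, are of the same form:
\begin{equation}\label{formal}
b_n-b_n^0=\frac1{2\pi\,\mathrm{Vol}}\int\de E\,\e^{-\beta E}\,\big[\tr P_n\tau_n(E)\big]_{\rm connected}.
\end{equation}
Here $b_n^0$ refers to the ideal gas, $\tau_n$ is the $n$-body time delay and $P_n$ implements the statistics.

For $n\geq3$ the right-hand side of (\ref{formal}) has no evident meaning. Two successive collisions may be arbitrarily far apart. The connected amplitudes therefore have poles in the physical region, and the trace evaluates them at these poles. The derivation in \cite{DMB} is carried out at complex energies. Buslaev and Merkur'ev \cite{BM} treated $n=3$ under spectral assumptions and expressed $b_3$ through the two-body and three-body $S$-matrices. Osborn and Tsang \cite{OT} gave time delay formulas within Faddeev's theory. Vasy and Wang \cite{VW} studied the $n$-body analogue of the left-hand side of (\ref{BK}) and proved that it is smooth in the energy away from thresholds and eigenvalues. Recent work in physics resolves the singularities off the energy shell \cite{BEG}, and Albert and Homrich \cite{AH} observe that this puts in doubt the claim that (\ref{formal}) involves only scattering data. To our knowledge, no on-shell version of (\ref{formal}) has been proved for general $n$.

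The formula needs a finite volume in any case, because of the factor $\mathrm{Vol}$. A box would destroy the scattering theory. We let the particles move in all of $\R^d$ and confine the \emph{interaction} to a bounded region. Two successive collisions are then linked by a particle which stays in this region for a time $t$, and the amplitude for this should be integrable in $t$ when $d\geq3$. We show that this mechanism removes all the singularities, at any coupling and for any number of particles.

We now fix the notation. Let $d\geq3$, $h:=-\Delta$ in $L^2(\R^d)$, $[n]:=\{1,\ldots,n\}$ and $\N:=\{0,1,\ldots\}$. For a finite set $a$ of particles we put $\H_a:=L^2((\R^d)^a)$, $x_a:=(x_i)_{i\in a}$ and $H^0_a:=\sum_{i\in a}h_i$, with $\H_\varnothing:=\C$. An index $i$ on a one-particle operator means that it acts on $x_i$, an index $n$ stands for $[n]$, and tensor factors equal to $1$ are omitted. $\|\cdot\|_1$ is the trace norm, $\B_R$ is the ball of radius $R$ in $\R^d$, and $\langle t\rangle:=(1+|t|^2)^{1/2}$.

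\begin{Assumption}\label{A}
For each $n\geq1$, $v_n\in C_0^\infty(\R^{dn})$ is real and symmetric in the particles. With $v_b:=v_{|b|}(x_b)$, the potential $V_a:=\sum_{\varnothing\neq b\subset a}v_b$ is nonnegative for every finite set $a$.
\end{Assumption}

Let $H_a:=H^0_a+V_a$. The wave operators $W_a^\pm:=\textrm{s-}\lim_{t\to\pm\infty}\e^{itH_a}\e^{-itH^0_a}$ are unitary (Corollary \ref{smooth}), and we set $S_a:=(W^+_a)^*W^-_a$. If $a\subset[n]$, then $S_a$ commutes with $H^0_n$. It is therefore given by unitary operators $S_{a,n}(E)$ acting on the energy shell $L^2(\mathbb S^{dn-1})$. We denote the trace on the shell by $\tr$. The Eisenbud-Wigner operators and the \emph{connected time delay} are
\begin{equation}\label{def}
\tau_{a,n}(E):=-iS_{a,n}(E)^*\frac{\de S_{a,n}(E)}{\de E},\qquad
\tau^{\rm c}_n(E):=\sum_{a\subset[n]}(-1)^{n-|a|}\tau_{a,n}(E).
\end{equation}
Thus $\tau^{\rm c}_n$ is the part of the time delay to which all $n$ particles contribute.

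\begin{Theorem}\label{T1}
Let Assumption \ref{A} hold and let $n\geq1$. Then the $S$-matrices $S_{a,n}(E)$ can be chosen strongly continuously differentiable on $(0,\infty)$. The operator $\tau^{\rm c}_n(E)$ is of trace class for every $E>0$, it is continuous in $E$ for the trace norm, and there are constants $C,r$ such that
\[
\|\tau^{\rm c}_n(E)\|_1\leq C\,E^{-1/2}\langle E\rangle^{r},\qquad E>0.
\]
\end{Theorem}

Let $\epsilon=0,1,-1$ for the Boltzmann, Bose and Fermi statistics, with $0^0:=1$. Put $P_n:=\frac1{n!}\sum_\sigma\epsilon^{n-c(\sigma)}U_\sigma$, where $U_\sigma$ permutes the particles and $c(\sigma)$ is the number of cycles of $\sigma$. Let $\Xi_L:=\sum_nz^n\Tr P_n\e^{-\beta H_{n,L}}$ be the grand partition function with Dirichlet conditions in $\B_L$, and let $\Xi^0_L$ be that of the ideal gas. Series in $z$, and their limits, are always understood coefficient by coefficient. For $m\in\{1,2,\ldots\}^n$ we write $|m|:=\sum_im_i$, and we let $q_m\geq1$ be the function $(k_1,\ldots,k_n)\mapsto\sum_im_i|k_i|^2$ on $\mathbb S^{dn-1}$.

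\begin{Theorem}\label{T2}
Let Assumption \ref{A} hold and let $\beta>0$. Then $Z:=\lim_{L\to\infty}\Xi_L/\Xi^0_L$ exists, and
\begin{equation}\label{DMB}
\log Z=\frac1{2\pi}\sum_{n\geq1}\ \sum_{m\in\{1,2,\ldots\}^n}z^{|m|}\epsilon^{|m|-n}\int_0^\infty\de E\,
\tr\Big[P_n\,\tau^{\rm c}_n(E)\,q_m^{-1}\e^{-\beta Eq_m}\Big].
\end{equation}
All the integrals converge absolutely. In particular, for the Boltzmann statistics,
\[
\log Z=\sum_{n\geq1}\frac{z^n}{2\pi\,n!}\int_0^\infty\de E\,\e^{-\beta E}\tr\tau^{\rm c}_n(E).
\]
\end{Theorem}

The terms with $|m|>n$ are the exchange terms of \cite{DMB}. They describe $m_i-1$ spectators which share the momentum of particle $i$, so that the total energy is $Eq_m$.

We also obtain the $n$-body version of (\ref{BK}). For a partition $\pi$ of $[n]$ into $|\pi|$ blocks, put $H_\pi:=\sum_{b\in\pi}H_b$ and $\mathfrak m(\pi):=(-1)^{|\pi|-1}(|\pi|-1)!$.

\begin{Corollary}\label{C}
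Let Assumption \ref{A} hold, $n\geq2$ and $f\in C^\infty_0(\R)$. Then $\sum_\pi\mathfrak m(\pi)f(H_\pi)$ is of trace class, and
\[
\Tr\sum_\pi\mathfrak m(\pi)f(H_\pi)=\frac1{2\pi}\int_0^\infty\de E\,f(E)\tr\tau^{\rm c}_n(E).
\]
\end{Corollary}

Now consider a homogeneous gas. Its pair potential $v$ is smooth, even, bounded and integrable on $\R^d$. It is also stable: there is $B\geq0$ such that $\sum_{i<k}v(x_i-x_k)\geq-Bn$ for all configurations of $n$ points. The cluster coefficient $b_n$ is the coefficient of $z^n$ in $\lim_{L\to\infty}|\B_L|^{-1}\log\Xi_L$, and $b^0_n=\epsilon^{n-1}n^{-1}(4\pi n\beta)^{-d/2}$. The series $\sum b_nz^n$ converges to $\beta p$ for small $z$ \cite{Ginibre,PU}. Choose $\phi_R\in C^\infty_0(\B_{R+1};[0,1])$ equal to $1$ on $\B_R$, and put
\begin{equation}\label{cut}
v_1(x):=B\phi_R(x),\qquad v_2(x,y):=\phi_R(x)\phi_R(y)v(x-y),\qquad v_n:=0\quad(n\geq3).
\end{equation}
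In the bulk, $v_1$ only shifts the chemical potential. One may take $B=0$ if $v\geq0$.

\begin{Theorem}\label{T3}
The interaction (\ref{cut}) satisfies Assumption \ref{A}. Let $c_{n,R}$ be the coefficient of $z^n$ in the corresponding right-hand side of (\ref{DMB}). Then, for each of the three statistics and all $n\geq1$, $\beta>0$,
\[
\e^{-n\beta B}b_n-b^0_n=\lim_{R\to\infty}\frac{c_{n,R}}{|\B_R|}\,.
\]
In particular, for the Boltzmann statistics and $n\geq2$,
\[
b_n=\frac{\e^{n\beta B}}{2\pi\,n!}\lim_{R\to\infty}\frac1{|\B_R|}\int_0^\infty\de E\,\e^{-\beta E}\tr\tau^{\rm c}_{n,R}(E).
\]
\end{Theorem}

\begin{Remark}
The potential $v$ may have bound clusters, zero energy resonances or an Efimov effect. Bound clusters need no separate term, since for finite $R$ they become metastable and contribute to the time delay. The order of the operations matters: the trace is taken for the $S$-matrices of the confined interaction, and $R\to\infty$ afterwards. We do not claim a formula in terms of the translation invariant $S$-matrices. The dimensions $d\leq2$ and the waveguides are not covered, since there the free local decay is not integrable.
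\end{Remark}

In Section \ref{S2} we tag one particle and regard the others as the cross-section of a waveguide, with a tensor structure as in \cite{Tiedra}. We prove that the tagged particle leaves the interaction region at an integrable rate, whatever the state of the others. In Section \ref{S3} we deduce, by freeing the particles one at a time, that the connected parts of a local observable remain of trace class in the incoming representation. This is the main step, and it gives Theorem \ref{T1}. In Section \ref{S4} we identify the Gibbs state with an incoming ideal gas and prove the other results.

Several tools are borrowed. Operator valued Wiener lemmas were used for dispersive estimates by Beceanu and Goldberg \cite{BG}. Formula (\ref{Lavine}) is an $n$-body form of Lavine's formula (see \cite{Jensen}). Our algebra is a trace class analogue of the algebras in \cite{Buchholz}. The relation between M\o ller morphisms and equilibrium states is due to Robinson \cite{Robinson}; it was established for weak local interactions of fermions in \cite{BoM}.

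\section{Local decay of a tagged particle}\label{S2}

\subsection{Preliminaries}

From now on Assumption \ref{A} holds, $N\geq1$ is fixed but arbitrary, and all sets of particles are subsets of $[N]$. We choose $\chi\in C^\infty_0(\R^d;[0,1])$ such that $\chi_iv_b=v_b$ for $i\in b$, and we enlarge the set $\{\chi=1\}$ whenever convenient. The operator $g(t):=\chi\e^{-ith}\chi$ is compact for $t\neq0$, and
\begin{equation}\label{free}
\|g(t)\|\leq C\langle t\rangle^{-d/2}.
\end{equation}
We use two published results. The first is the local smoothing estimate \cite{CS}: with $p:=-i\nabla$,
\begin{equation}\label{ls}
\int_0^T\de t\,\big\|\langle p_i\rangle^{1/2}\chi_i\e^{-itH_a}\psi\big\|^2\leq C_T\|\psi\|^2,\qquad i\in a.
\end{equation}
It is proved in \cite{CS} for the free evolution, and it extends to $H_a$ by Duhamel's formula because $V_a$ is bounded.

The second is the many-body Rellich theorem \cite[Cor.~1.6]{AIIS}. It applies to $H_a$, which is a generalized many-body Hamiltonian for the subspaces $\{x_b=0\}$, with smooth compactly supported potentials and with the unique continuation property.

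\begin{Theorem}[\cite{AIIS}]\label{Rellich}
Let $E>0$ and let $u\in H^1_{\rm loc}$ solve $(H_a-E)u=0$. If $R^{-1}\int_{|x|<R}|u|^2\to0$ as $R\to\infty$, then $u=0$. In particular $H_a$ has no positive eigenvalue.
\end{Theorem}

Fix $j\in a$ and put $I_a:=V_a-V_{a\setminus j}$, so that $H_a=h_j+H_{a\setminus j}+I_a$ and $I_a=\chi_jI_a$. For $\im\zeta>0$ let
\[
G_a(\zeta):=\chi_j(H_a-\zeta)^{-1}\chi_j,\qquad
G^0_a(\zeta):=i\int_0^\infty\de t\,\e^{it\zeta}g_j(t)\,\e^{-itH_{a\setminus j}},\qquad K_a:=I_aG^0_a.
\]
By (\ref{free}), $G^0_a$ and $K_a$ are bounded and norm continuous on $\overline{\C_+}:=\{\im\zeta\geq0\}$. The resolvent equation gives
\begin{equation}\label{res}
(1+K_a)^{-1}=1-I_aG_a,\qquad G_a=G^0_a(1+K_a)^{-1}\qquad(\im\zeta>0).
\end{equation}
For $i\in a\setminus j$ let $K^i_a(\zeta):=K_{a\setminus i}(\zeta-h_i)$. This is the operator $K_a$ of the system in which particle $i$ is free. Put $K_a^j:=0$.

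By the Weyl-von Neumann theorem, $h$ is a compact perturbation of an operator with a basis of eigenvectors. Hence there are finite rank orthogonal projections $\Pi^{(l)}$ which tend strongly to $1$ and satisfy $\|[h,\Pi^{(l)}]\|\to0$. The following lemma is proved in the appendix.

\begin{Lemma}\label{loc}
For each $i\in a$, uniformly in $\zeta\in\overline{\C_+}$,
\[
\big\|[\Pi^{(l)}_i,K^i_a(\zeta)]\big\|+\big\|(1-\Pi^{(l)}_i)\big(K_a(\zeta)-K^i_a(\zeta)\big)\big\|\to0\qquad(l\to\infty).
\]
\end{Lemma}

\subsection{Limiting absorption principle and time decay}

\begin{Proposition}\label{LAP}
The operator $1+K_a(\zeta)$ is invertible for all $\zeta\in\overline{\C_+}$, and its inverse is uniformly bounded.
\end{Proposition}

\begin{proof}
We use induction on $|a|$. By (\ref{res}) and continuity, it is enough to bound $1+K_a(\zeta)$ from below uniformly. Suppose that $\|\psi_k\|=1$ and $(1+K_a(\zeta_k))\psi_k\to0$.

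(i) The operators $(1+K^i_a(\zeta))^{-1}$ are uniformly bounded, by the induction hypothesis and the spectral decomposition of $h_i$. So Lemma \ref{loc} gives
\[
\|(1-\Pi_i^{(l)})\psi_k\|\leq C\|(1+K_a(\zeta_k))\psi_k\|+\varepsilon_l,\qquad i\in a,
\]
where $\varepsilon_l\to0$. Since $\prod_{i\in a}\Pi^{(l)}_i$ has finite rank, a subsequence of $(\psi_k)$ converges to a unit vector $\psi$. By the Riemann-Lebesgue lemma, $K_a(\zeta)\psi\to0$ as $|\zeta|\to\infty$. We may therefore assume that $\zeta_k$ converges. The limit is a real number $E$ by (\ref{res}), and $(1+K_a(E))\psi=0$.

(ii) For $\lambda<0$ the identities (\ref{res}) still hold, and $0\leq G_a(\lambda)\leq\chi_j(h_j-\lambda)^{-1}\chi_j\leq C$, because $H_a\geq h_j$. So $1+K_a(\lambda)$ is invertible for all $\lambda\leq0$. Hence $E>0$.

(iii) We have $\psi=-I_aG^0_a(E)\psi$. Thus $\psi=\chi_j\psi$, and $\langle\psi,G^0_a(E)\psi\rangle$ is real. Represent $H_{a\setminus j}$ as the multiplication by a function $\lambda(y)\geq0$ in some space $L^2(Y)$. Define
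\[
u(y):=(h-E+\lambda(y)-i0)^{-1}\psi(y),\qquad y\in Y.
\]
Then $\chi_ju=G^0_a(E)\psi$. The nonnegative function $\im\langle\psi(y),u(y)\rangle$ has integral zero, so it vanishes almost everywhere. If $\lambda(y)<E$, this means that the Fourier transform of the compactly supported function $\psi(y)$ vanishes on the sphere of radius $(E-\lambda(y))^{1/2}$. Therefore $u(y)\in L^2(\R^d)$. The same conclusion is clear if $\lambda(y)>E$. The set $\{\lambda=E\}$ is negligible by Theorem \ref{Rellich}.

For $\kappa\leq E$ the kernel of $(h-\kappa-i0)^{-1}$ is bounded by $C(|x-x'|^{2-d}+|x-x'|^{(1-d)/2})$. Hence $R^{-1}\int_{\B_R}|u(y)|^2\leq C\|\psi(y)\|^2$ for $R\geq1$. By dominated convergence in $y$ we get
\[
R^{-1}\int_{|x_j|<R}|u|^2\to0\qquad(R\to\infty).
\]
Finally $(h_j+H_{a\setminus j}-E)u=\psi=-I_au$ in the sense of distributions. So $u$ is a smooth solution of $(H_a-E)u=0$, and Theorem \ref{Rellich} gives $u=0$. Then $\psi=0$, a contradiction.
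\end{proof}

\begin{Corollary}\label{smooth}
One has $\int_\R\de t\,\|\chi_j\e^{-itH_a}\psi\|^2\leq C\|\psi\|^2$ for $j\in a$, and $W^\pm_a$ exist and are unitary.
\end{Corollary}

\begin{proof}
$G_a$ is bounded by (\ref{res}). So $\chi_j$ is $H_a$-smooth, and in the same way it is $H^0_a$-smooth. Since $V_a=\sum_j\chi_jw_j\chi_j$ with bounded functions $w_j$, the claim follows from Kato's theory \cite[Sec.~XIII.7]{RS}.
\end{proof}

Put $\Lambda_a:=1+H^0_a$; we drop the index when no confusion can arise. Since $V_a$ has bounded derivatives, the norms $\|\Lambda^k\psi\|$ and $\|(1+H_a)^k\psi\|$ are equivalent for each $k\in\N$.

\begin{Proposition}\label{decay}
For $j\in a$ and $k\in\N$, the function $t\mapsto\|\Lambda^k\chi_j\e^{-itH_a}\chi_j\Lambda^{-k-2}\|$ is bounded and integrable on $\R$.
\end{Proposition}

\begin{proof}
We omit the index $a$. Only the integrability needs a proof. Let $\mathcal W$ be the Banach algebra of the operator valued functions $F(E)=\int\de t\,\e^{itE}\check F(t)$, with the norm $\int\de t\,\|\check F(t)\|$. It contains $G^0$ and $K$. Take $\eta\in C^\infty_0(\R)$ equal to $1$ on $[-1,1]$, and put $D(E):=\eta((E-E_0)/\delta)\,(K(E)-K(E_0))$. Then
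\[
\|D\|_{\mathcal W}\leq\int\de s\,\|\check K(s)\|\,\|\check\eta(\cdot-\delta s)-\check\eta\|_{L^1}.
\]
The right-hand side does not depend on $E_0$, and it tends to $0$ with $\delta$. By Proposition \ref{LAP} we can fix $\delta$ such that $\|(1+K(E_0))^{-1}\|\,\|D\|_{\mathcal W}\leq\frac12$ for all $E_0\in\R$. By a Neumann series, $G^0(1+K(E_0)+D)^{-1}$ is then bounded in $\mathcal W$ uniformly in $E_0$. This function coincides with $G$ on $[E_0-\delta,E_0+\delta]$.

Let $f$ be smooth, equal to $(1+E)^{-2}$ for $E\geq0$ and to $0$ for $E\leq-1$. A partition of unity by translates of one function writes $f$ as $\sum_{l}f_l$, where $f_l$ is supported in $[(l-1)\delta,(l+1)\delta]$ and $\|f_l\|_{\mathcal W}\leq C\langle l\rangle^{-2}$. Hence $fG\in\mathcal W$. Stone's formula
\[
\chi_j(1+H)^{-2}\e^{-itH}\chi_j=\frac1{2\pi i}\int\de E\,\e^{-itE}f(E)\big(G(E)-G(E)^*\big)
\]
shows that the norm of the left-hand side is integrable.

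The same holds for a cutoff $\widetilde\chi$ equal to $1$ near the support of $\chi$. Interior elliptic estimates give $\|\Lambda^k\chi_j\psi\|\leq C\sum_{l\leq k}\|\widetilde\chi_j(1+H)^l\psi\|$. Moreover $(1+H)^{l+2}\chi_j\Lambda^{-k-2}$ is bounded for $l\leq k$, and it is unchanged when multiplied by $\widetilde\chi_j$ on the left. So the norm in the statement is at most $C\|\widetilde\chi_j(1+H)^{-2}\e^{-itH}\widetilde\chi_j\|$.
\end{proof}

\section{The connected time delay}\label{S3}

\subsection{Cluster families}

Let $\D_a:=\bigcap_k\mathrm{dom}\,\Lambda_a^k$. We consider operators $M:\D_a\to\D_a$ which have a formal adjoint $M^*:\D_a\to\D_a$. For $r\in\N$, we write $M\in\O^r_a$ if the operators
\[
\Lambda^kM\Lambda^{-k-r},\qquad\Lambda^kM^*\Lambda^{-k-r},\qquad k\in\N,
\]
are bounded, and $M\in\J^r_a$ if they are of trace class. Their norms, resp.\ trace norms, are the seminorms of these spaces. Put $\O_a:=\bigcup_r\O_a^r$ and $\J_a:=\bigcup_r\J^r_a$. A function is called bounded, integrable or convergent in $\J_a$ if it is so for all the seminorms of one fixed $\J^r_a$, and likewise for $\O_a$.

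Multiplication by a function in $C^\infty_0((\R^d)^a)$ belongs to $\J_a$. The operators $\e^{-sH_a}$, $\re s\geq0$, and $W^\pm_a$ are bounded in $\O^0_a$. Proposition \ref{decay} says that $\chi_j\e^{-itH_a}\chi_j$ is bounded and integrable in $\O_a$. The next lemma is proved in the appendix.

\begin{Lemma}\label{alg}
(a) One has $\O_b\subset\O_a$ for $b\subset a$, the space $\J_a$ is a two-sided ideal of the algebra $\O_a$, and $\J_a\J_b\subset\J_{a\cup b}$ for all $a,b$. The inclusion and the products are continuous.

(b) Let $X_T$ be bounded in $\O_a$, with $X_T\to X$ and $X_T^*\to X^*$ pointwise on $\D_a$. If $M_T\to M$ in $\J_a$, then $X_TM_T\to XM$ in $\J_a$.
\end{Lemma}

A \emph{family} is a collection $X=(X_a)_{a\subset[N]}$ with $X_a\in\O_a$. Operations on families are performed for each $a$ separately. The \emph{components} of $X$ are
\[
X^b:=\sum_{a\subset b}(-1)^{|b\setminus a|}X_a,\qquad\text{so that}\qquad X_a=\sum_{b\subset a}X^b,\qquad(XY)^a=\sum_{b\cup c=a}X^bY^c.
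\]
Let $\AA$ be the set of the families with $X^b\in\J_b$ for all $b$, with the seminorms of the components. By Lemma \ref{alg} it is an algebra with a continuous product. A function $w\in C^\infty_0((\R^d)^b)$ is identified with the family whose only nonzero component is $w^b=w$. Conjugation by $\e^{itH^0}$ acts on each component separately and preserves all the seminorms.

\subsection{Convergence theorem}

Put $\Omega_T:=\e^{-iTH}\e^{iTH^0}$, $\gamma_T(X):=\Omega_T^*X\Omega_T$ and $\gamma(X):=(W^-)^*XW^-$. Let $\nu$ be the sum of the Lebesgue measure on $(0,\infty)$ and of the unit mass at $0$.

\begin{Theorem}\label{Moller}
Let $b\neq\varnothing$ and $w\in C^\infty_0((\R^d)^b)$.

(a) The families $\gamma_T(w)$, $T\geq0$, are bounded in $\AA$, and they converge in $\AA$ to $\gamma(w)$ as $T\to\infty$.

(b) Let $j\in b$ and $\chi_jw=w$. There is a $\nu\otimes\nu$-integrable function $M$ with values in $\AA$, with $M_a=0$ if $j\notin a$, such that
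\begin{equation}\label{rep}
\gamma(w)=\iint\nu(\de s)\nu(\de t)\,\e^{-ish_j}\chi_jM(s,t)\chi_j\e^{ith_j}.
\end{equation}
\end{Theorem}

\begin{proof}
We prove (a), for all $b$ and $w$, for the Hamiltonians $H^0_a+V_{a\cap A}$ in which only the particles of a set $A$ interact. The proof is by induction on $|A|$, and during it $H$ denotes this family. If $A\cap b=\varnothing$, then $\gamma_T(w)=w$. Otherwise take $j\in A\cap b$, and let primes refer to $A\setminus j$. Then
\[
H'=h_j+H'',\qquad I:=H-H'=\sum_{j\in c\subset A}v_c,
\]
where $H''$ and $\Omega'_T$ do not act on particle $j$. Only the sets $a\ni j$ matter, and we put the families below equal to $0$ on the other sets. All their nonzero components then contain $j$. So an operator acting on particle $j$ alone multiplies each component separately.

(i) For $0\leq s\leq t\leq T$ define the kernels
\begin{align*}
\L_T(s,t)&:=i\,\Omega_T'^*\e^{-isH''}\chi_j\e^{-i(t-s)H}I\,\e^{itH''}\Omega'_T,\\
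\K_T(s,t)&:=i\,\Omega_T'^*\e^{-isH''}\chi_j\e^{-i(t-s)H'}I\,\e^{itH''}\Omega'_T.
\end{align*}
We compose kernels by $(\K\circ\L)(s,t):=\int_s^t\de r\,\K(s,r)\L(r,t)$. Since $I\chi_j=I$, Duhamel's formula gives
\begin{equation}\label{Volterra}
\K\circ\L=\L\circ\K=\K-\L.
\end{equation}
Call a kernel \emph{$a$-admissible} if it has two properties in one fixed space $\J^r_a$. First, each of its seminorms is dominated, uniformly in $T$, by a bounded integrable function of $t-s$. Second, it converges as $T\to\infty$ for each $(s,t)$. By Lemma \ref{alg}.(a) and dominated convergence, the composition of a $c$-admissible kernel with a $c'$-admissible kernel is $(c\cup c')$-admissible. (All kernels are strongly continuous in $(s,t)$ on $\D_a$, so they are measurable for the trace norms.)

(ii) Put $H^{00}:=H^0-h_j$. Since $\e^{itH''}\Omega'_T=\Omega'_{T-t}\e^{itH^{00}}$, we have
\[
\K_T(s,t)=i\,g_j(t-s)\,\e^{-itH^{00}}\gamma'_{T-t}(I)\,\e^{itH^{00}}.
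\]
By the induction hypothesis, $\gamma'_{T-t}(I)$ is bounded and convergent in $\AA$. By Proposition \ref{decay} with $V=0$, the function $g_j$ is bounded and integrable in $\O_{\{j\}}$. So each component $\K^c$ is $c$-admissible.

(iii) We claim that each component $\L^a$ is $a$-admissible, and we use a second induction, on $|a|$. Take the $a$-component of $\L+\K\circ\L=\K$. The terms containing $\L^a$ add up to $\L^a+\K_a\circ\L^a$, so that
\[
\L^a+\K_a\circ\L^a=\mathcal R^a,\qquad
\mathcal R^a:=\K^a-\sum_{c\cup c'=a,\ c'\neq a}\K^c\circ\L^{c'}.
\]
The kernel $\mathcal R^a$ is $a$-admissible by (ii) and the second induction hypothesis. By (\ref{Volterra}) the solution of this equation is
\[
\L^a=\mathcal R^a-\L_a\circ\mathcal R^a.
\]
Here the full kernel $\L_a$ is needed only in $\O_a$. By Proposition \ref{decay}, applied to the set $a\cap A$, its seminorms in $\O_a$ are dominated by bounded integrable functions of $t-s$. By Corollary \ref{smooth}, $\Omega'_T$ and $\Omega_T'^*$ converge strongly. They are bounded in $\O^0_a$, so they converge pointwise on $\D_a$ by interpolation. The same is then true of $\L_{T,a}(s,t)$ and of its adjoint. Lemma \ref{alg} and dominated convergence show that $\L_a\circ\mathcal R^a$ is $a$-admissible. This proves the claim.

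(iv) We have $\Omega_T=\big(1-i\int_0^T\de t\,\e^{-itH}I\e^{itH'}\big)\Omega'_T$. Therefore
\[
\Theta_T:=\Omega_T'^*\chi_j\Omega_T=\chi_j-\int_0^T\de t\,\L_T(0,t)\,\e^{ith_j}.
\]
By (iii), $\Theta_T$ is bounded and convergent in $\AA$. We may assume that $w=\chi_jw\chi_j$, and then $\gamma_T(w)=\Theta_T^*\gamma'_T(w)\Theta_T$. This proves (a).

For (b) take $A=[N]$. Put $\ell(0):=1$ and $\ell(t):=-\L_\infty(0,t)$ for $t>0$. Since $\L_\infty(0,t)\chi_j=\L_\infty(0,t)$, we have $\Theta_\infty=\int\nu(\de t)\,\ell(t)\chi_j\e^{ith_j}$. Thus (\ref{rep}) holds with $M(s,t):=\ell(s)^*\gamma'(w)\ell(t)$.
\end{proof}

\subsection{Spectral decomposition and trace class theorem}

In this section $H^0:=H^0_n$. Its spectral transformation is given by the operators $\Gamma(E)\psi:=2^{-1/2}E^{(dn-2)/4}\widehat\psi(\sqrt E\,\cdot)$, with values in $L^2(\mathbb S^{dn-1})$. Let $(D_\theta\psi)(x):=\e^{-dn\theta/2}\psi(\e^{-\theta}x)$, so that $\Gamma(E)D_\theta=\e^\theta\Gamma(\e^{2\theta}E)$.

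For $\kappa>0$, the explicit kernel and (\ref{free}) give $\|\chi\delta(h-\kappa)\chi\|\leq C\min\{\kappa^{(d-2)/2},1\}$. Integrating over the momenta of the other particles, we get $\|\Gamma(E)\chi_j\|^2\leq CE^{1/2}$. Commuting the derivatives to the left of $\chi_j$ then gives
\begin{equation}\label{Gamma}
\|\Gamma(E)\chi_j\Lambda^r\|\leq C_rE^{1/4}\langle E\rangle^r,\qquad r\in\N.
\end{equation}
If $\e^{2\theta}=E$, then $\Gamma(E)\chi_j=E^{-1/2}\Gamma(1)\chi(x_j/\sqrt E)D_\theta$. Hence the operators in (\ref{Gamma}) and their adjoints are strongly continuous in $E>0$.

\begin{Lemma}\label{shell}
Let $M$ be $\nu\otimes\nu$-integrable in $\O_n$, and put
\[
X:=\iint\nu(\de s)\nu(\de t)\,\e^{-isH^0}\chi_jM(s,t)\chi_j\e^{itH^0},\qquad X(E):=\Gamma(E)\chi_j\widehat M(E)\chi_j\Gamma(E)^*,
\]
where $\widehat M(E):=\iint\nu(\de s)\nu(\de t)\,\e^{i(t-s)E}M(s,t)$.

(a) $X(E)$ is bounded and strongly continuous. If $\varphi,\psi$ have compact spectral support in $(0,\infty)$, then
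\[
\int_\R\de t\,\langle\e^{-itH^0}\varphi,X\e^{-itH^0}\psi\rangle=2\pi\int_0^\infty\de E\,\langle\varphi(E),X(E)\psi(E)\rangle.
\]

(b) If $M$ is integrable in $\J_n$, then $X(E)$ is continuous in trace norm and $\|X(E)\|_1\leq CE^{1/2}\langle E\rangle^r$ for some $r$. If $F$ is decomposable and $\|F(E)\|\leq C\e^{-\beta E}$ with $\beta>0$, then
\[
\Tr(XF)=\int_0^\infty\de E\,\tr\big(X(E)F(E)\big).
\]
\end{Lemma}

\begin{proof}
For some $r$, the function $\widehat M(E)\Lambda^{-r}$ is bounded and continuous in norm, and in case (b) in trace norm. The bounds and the continuity follow from (\ref{Gamma}). The identity in (a) follows from Fubini's theorem and from Plancherel's theorem applied to
\[
\Lambda^r\chi_j\e^{-itH^0}\psi=\int\de E\,\e^{-itE}\Lambda^r\chi_j\Gamma(E)^*\psi(E).
\]
By linearity and continuity, it is enough to check the identity in (b) for fixed $(s,t)$ and for $M\Lambda^{-r}=|f\rangle\langle f'|$. In this case both sides equal $\int\de E\,\e^{i(t-s)E}\langle\Gamma(E)\chi_j\Lambda^rf',F(E)\Gamma(E)\chi_jf\rangle$.
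\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\widetilde V:=2V+x\cdot\nabla V$. This family is a finite sum of functions to which Theorem \ref{Moller} applies. In (\ref{rep}) we write $\e^{ith_j}=\e^{-it(H^0-h_j)}\e^{itH^0}$ and absorb the first factor in $M$; we do the same on the left. Then $\gamma(\widetilde V)_a$, for $a\subset[n]$, is a finite sum of operators as in Lemma \ref{shell}.(a). The component $\gamma(\widetilde V)^{[n]}$ is a finite sum of operators as in Lemma \ref{shell}.(b).

Fix $a\subset[n]$ and omit it from the notation. By Corollary \ref{smooth}, the weak integral
\[
\mathsf L:=\int_\R\de t\,\e^{itH^0}\gamma(\widetilde V)\e^{-itH^0}
\]
defines a bounded operator. Its fibres are $\mathsf L(E)=2\pi\gamma(\widetilde V)(E)$.

The potential $V_\theta:=\e^{-2\theta}V(\e^{-\theta}\cdot)$ has the wave operators $W^\pm_\theta=D_\theta W^\pm D_\theta^*$. Its scattering operator $S_\theta=D_\theta SD_\theta^*$ has the fibres $S(\e^{2\theta}E)$. Differentiating $\langle\e^{-itH}W^+\varphi,\e^{-it(H^0+V_\theta)}W_\theta^-\psi\rangle$ in $t$, we find
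\[
\langle\varphi,(S_\theta-S)\psi\rangle=-i\int_\R\de t\,\big\langle W^+\e^{-itH^0}\varphi,(V_\theta-V)W^-_\theta\e^{-itH^0}\psi\big\rangle.
\]
Here $\theta^{-1}(V_\theta-V)=\sum_{j\in a}\chi_jw_{j,\theta}\chi_j$, where the functions $w_{j,\theta}$ converge uniformly as $\theta\to0$ and the sum tends to $-\widetilde V$. The functions $t\mapsto\chi_jW_\theta^-\e^{-itH^0}\psi$ are bounded in $L^2(\R;\H_n)$ by Corollary \ref{smooth} and scaling. They converge pointwise, hence weakly. Since $W^+=W^-S^*$, the weak derivative of $S_\theta$ at $0$ is $iS\mathsf L$. By the group property, $S_\theta-S=i\int_0^\theta\de\sigma\,D_\sigma S\mathsf LD_\sigma^*$. In the fibres this reads
\[
S(E_2)-S(E_1)=i\int_{E_1}^{E_2}\frac{\de E}{2E}\,S(E)\mathsf L(E)\qquad\text{for almost all }(E_1,E_2).
\]
So $S(\cdot)$ has a locally Lipschitz version. This version is strongly $C^1$, because $\mathsf L(\cdot)$ is strongly continuous. We obtain
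\begin{equation}\label{Lavine}
\tau_{a,n}(E)=\frac\pi E\,\gamma(\widetilde V)_a(E),\qquad\tau^{\rm c}_n(E)=\frac\pi E\,\gamma(\widetilde V)^{[n]}(E).
\end{equation}
The second equality follows from the first one and (\ref{def}), since by Lemma \ref{shell}.(a) the continuous function $X(\cdot)$ is determined by $X$ and depends linearly on it. Lemma \ref{shell}.(b) completes the proof.
\end{proof}

\section{Time delay and the virial expansion}\label{S4}

\subsection{Preliminaries}

For $\re s\geq0$ we define the \emph{$s$-components} $X^b$ of a family by
\[
X_a=\sum_{b\subset a}X^b\otimes\e^{-sH^0_{a\setminus b}}.
\]
Let $\AA_s$ be the set of the families whose $s$-components are in $\J_b$, so that $\AA_0=\AA$. For $\re s>0$, let $\MM_s\subset\AA_s$ consist of those for which $\Lambda^kX^b\Lambda^k$ is of trace class for all $b$ and $k$. We write $\E^b(s)$ for the $s$-components of $\e^{-sH}$. The following lemma is proved in the appendix.

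\begin{Lemma}\label{heat}
(a) One has $\AA_s\AA_t\subset\AA_{s+t}$. If one factor is in $\MM_s$ or $\MM_t$, then the product is in $\MM_{s+t}$. These products are continuous.

(b) One has $\e^{-sH}\in\AA_s$ for $\re s\geq0$ and $\e^{-sH}\in\MM_s$ for $\re s>0$. The seminorms are bounded polynomially in $|s|$ on $\{\re s\geq0\}$, resp.\ on each half-plane $\{\re s\geq\delta\}$ with $\delta>0$.
\end{Lemma}

Series in $z$ are now taken modulo $z^{N+1}$, which is enough since $N$ is arbitrary. A family is \emph{symmetric} if it is compatible with all relabellings of the particles. Put $\rho:=\e^{-\beta h}$ and $\varkappa:=\sum_{l\geq0}(\epsilon z\rho)^l$. For a symmetric $X\in\MM_\beta$ we define
\[
\Phi(X):=\sum_{n\geq0}z^n\Tr\big(P_nX^{[n]}\varkappa^{\otimes n}\big).
\]
If $1_L$ is the characteristic function of $\B_L$, then
\begin{equation}\label{ratio}
\Phi(X)=\lim_{L\to\infty}\frac{\sum_nz^n\Tr\big(P_n1_L^{\otimes n}X_n\big)}{\sum_nz^n\Tr\big(P_n(1_L\rho)^{\otimes n}\big)}\,.
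\end{equation}
Indeed $1_L\rho$ is of trace class, and we can expand $X_n$ in components $X^b$. A permutation of $[n]$ consists of cycles which avoid $b$, and of a permutation of $b$ with a chain of other indices inserted after each element. The cycles avoiding $b$ reproduce the denominator, and a chain of length $l$ gives a factor $(\epsilon z1_L\rho)^l$. So the quotient is $\Phi(X)$ with $X^{[n]}$ replaced by $1_L^{\otimes n}X^{[n]}$ and with $\rho$ replaced by $1_L\rho$ in $\varkappa$. It converges to $\Phi(X)$ because $1_L\to1$ strongly.

We also need the Feynman-Kac representation by loops \cite{Ginibre}. Let $\mathbb W^t_{x,x}$ be the conditional Wiener measure of the kernel $\e^{-th}(x,x)$, and put
\[
\mu_l:=\int\de x\,\mathbb W^{l\beta}_{x,x},\qquad\mu:=\sum_{l\geq1}\frac{\epsilon^{l-1}z^l}l\,\mu_l.
\]
For loops $\omega=(\omega_1,\ldots,\omega_k)$ of durations $l_i\beta$, let $\omega(t)$ be the configuration of all the points $\omega_i(t+m\beta)$, $0\leq m<l_i$. Put $U(\omega):=\int_0^\beta\de t\,V(\omega(t))$. Then $\Xi_L=\sum_k\frac1{k!}\int\de\mu^{\otimes k}\,\e^{-U}$, where the integrals are over the loops contained in $\B_L$. If $X=w\e^{-\beta H}$ for a symmetric family $w$ of functions, the numerator in (\ref{ratio}) is given by the same series, with the integrand $w(\omega(0))\e^{-U}$ and with the constraint $\omega(0)\subset\B_L$.

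Let $\mathcal M$ be the set of the loops which meet the support of $\chi$. It has finite $\mu_l$-measure. For $w=1$ or $w=\widetilde V$, the loops outside $\mathcal M$ cancel in the quotients. Letting $L\to\infty$, we get
\begin{equation}\label{loops}
\Phi(w\e^{-\beta H})=\e^{-\mu(\mathcal M)}\sum_{k\geq0}\frac1{k!}\int_{\mathcal M^k}\de\mu^{\otimes k}\,w(\omega(0))\,\e^{-U(\omega)}.
\end{equation}
The quotient $\Xi_L/\Xi^0_L$ has the same limit with $w=1$. Thus $Z$ exists and equals $\Phi(\e^{-\beta H})$.

\begin{Lemma}\label{virial}
One has $-2\partial_\beta Z=\Phi(\widetilde V\e^{-\beta H})$, and $Z\to1$ as $\beta\to\infty$.
\end{Lemma}

\begin{proof}
By scaling, $Z(\beta;V_\theta)=Z(\e^{-2\theta}\beta;V)$. We differentiate at $\theta=0$, using (\ref{loops}) for the left-hand side. This inserts the factor $\int_0^\beta\de t\,\widetilde V(\omega(t))$. The measure $\mu$, the set $\mathcal M$ and the function $U$ are invariant under shifts of the time parameter. So this factor may be replaced by $\beta\widetilde V(\omega(0))$, and the first claim follows.

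Let $t:=l\beta\geq1$. By shift invariance, $\mu_l(\mathcal M)$ is at most $t+1$ times the measure of the loops which meet the support of $\chi$ during $[0,1]$. Integrating over the starting point, we obtain
\[
\mu_l(\mathcal M)\leq Ct^{1-d/2}\,\mathbb E\Big(1+\sup_{s\leq1}|\omega(s)-\omega(0)|\Big)^d\leq C't^{1-d/2},
\]
where $\mathbb E$ refers to the Brownian bridge of duration $t$. Since $U\geq0$ and $d\geq3$, (\ref{loops}) gives the second claim.
\end{proof}

\subsection{Trace formula}

The next proposition says that, to all orders in $z$, the mean value of $\widetilde V$ in the Gibbs state equals its mean value in an incoming ideal gas.

\begin{Proposition}\label{KMS}
One has $\Phi(\widetilde V\e^{-\beta H})=\Phi\big(\gamma(\widetilde V)\e^{-\beta H^0}\big)\,Z$.
\end{Proposition}

\begin{proof}
(i) Put $X(T):=\e^{iTH}\widetilde V\e^{-iTH}\e^{-\beta H}$. By Lemma \ref{heat}, $X(T)$, $[H^0,X(T)]$ and $[V,X(T)]$ are locally bounded in $\MM_\beta$. Moreover $X(T)-X(0)=i\int_0^T\de t\,[H,X(t)]$. The components of $[H^0,X]$ are $[H^0_b,X^b]$, and $H^0_n$ commutes with $P_n$ and $\varkappa^{\otimes n}$. Hence $\Phi([H^0,X])=0$. Also $\Phi([V,X])=0$ by (\ref{ratio}), since $V_n$ is bounded and commutes with $P_n1_L^{\otimes n}$. So $\Phi(X(T))$ is constant.

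Write $\alpha_T(Y):=\e^{iTH^0}Y\e^{-iTH^0}$. Then $X(T)=\alpha_T(\gamma_T(\widetilde V))\e^{-\beta H}$, and $\alpha_T$ preserves the seminorms of $\AA$. Theorem \ref{Moller}.(a) therefore gives
\[
\Phi(\widetilde V\e^{-\beta H})=\lim_{T\to\infty}\Phi\big(\alpha_T(Y)\e^{-\beta H}\big),\qquad Y:=\gamma(\widetilde V).
\]

(ii) The expression under the limit is
\[
\sum_n\frac{z^n}{n!}\sum_\sigma\epsilon^{n-c(\sigma)}\sum_{b\cup c=[n]}
\Tr\Big[U_\sigma\,\alpha_T(Y^b)\big(\E^c(\beta)\otimes\rho^{\otimes([n]\setminus c)}\big)\varkappa^{\otimes n}\Big].
\]
If no cycle of $\sigma$ meets both $b$ and $c$, then the trace factorizes and does not depend on $T$. These terms add up to $\Phi(Y\e^{-\beta H^0})\Phi(\e^{-\beta H})$.

Consider one of the other terms. Write $Y^b=J_1\Lambda_b^r$ with $J_1$ of trace class in $\H_b$, and expand $\Lambda_b^r$ and $\varkappa$. The term becomes a finite sum of traces $\Tr[U_\sigma\alpha_T(J_1)(J_2\otimes F)]$. Here $J_2$ is of trace class in $\H_c$, and $F$ is a product of bounded functions of the $h_i$, $i\notin c$. By (\ref{tensor}), such a trace is bounded by $C\|J_1\|_1\|J_2\|_1$ uniformly in $T$. We may thus assume that $J_1$ and $J_2$ are tensor products of one-particle operators of rank one. The trace is then a product of bounded scalar products. A cycle which meets both $b$ and $c$ produces a factor $\langle f,F_0(h)\e^{\pm iTh}f'\rangle$ with $F_0$ bounded. This factor tends to $0$, because $h$ is absolutely continuous.
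\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{virial} and Proposition \ref{KMS},
\[
-\partial_\beta\log Z=\frac12\sum_{n\geq1}\sum_mz^{|m|}\epsilon^{|m|-n}\Tr\Big[P_n\,\gamma(\widetilde V)^{[n]}\,\e^{-\beta\sum_im_ih_i}\Big].
\]
By Lemma \ref{shell}.(b) and (\ref{Lavine}), the trace equals $\pi^{-1}\int_0^\infty\de E\,E\tr[P_n\tau^{\rm c}_n(E)\e^{-\beta Eq_m}]$. We integrate from $\beta$ to $\infty$ and use that $\log Z\to0$ at infinity. Fubini's theorem applies by the bound in Theorem \ref{T1}, and we get (\ref{DMB}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
For the commutative product $(X*Y)_a:=\sum_{b\subset a}X_b\otimes Y_{a\setminus b}$ we have $\e^{-sH}=\E(s)*\e^{-sH^0}$. The $*$-logarithm of $\e^{-sH^0}$ is supported by the sets with one element. Taking logarithms, we get for $n\geq2$
\[
Q(s):=\sum_\pi\mathfrak m(\pi)\e^{-sH_\pi}=\sum_\pi\mathfrak m(\pi)\bigotimes_{b\in\pi}\E^b(s).
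\]
By Lemma \ref{heat}.(b), $Q(s)$ is analytic in trace norm for $\re s>0$, and $\|Q(1+it)\|_1$ is polynomially bounded. For $\epsilon=0$ we have $Z=\sum_n\frac{z^n}{n!}\Tr\E^{[n]}(\beta)$. So $\Tr Q(\beta)/n!$ is the coefficient of $z^n$ in $\log Z$. By Theorem \ref{T2} and analytic continuation,
\[
\Tr Q(s)=\frac1{2\pi}\int_0^\infty\de E\,\e^{-sE}\tr\tau^{\rm c}_n(E),\qquad\re s>0.
\]
It remains to write $f(E)=\int\de t\,\psi(t)\e^{-(1+it)E}$ with $\psi$ in the Schwartz space.
\end{proof}

\subsection{The homogeneous gas}

\begin{proof}[Proof of Theorem \ref{T3}]
The potential $V_n$ is affine in each of the numbers $\phi_R(x_i)\in[0,1]$. By stability it is nonnegative when these numbers are all $0$ or $1$. So it is nonnegative, and Assumption \ref{A} holds. By Theorem \ref{T2}, $c_{n,R}$ is the coefficient of $z^n$ in $\log Z$.

For pair interactions $U(\omega)=\sum_iU_1(\omega_i)+\sum_{i<i'}U_2(\omega_i,\omega_{i'})$, where $U_1$ contains $v_1$ and the self-interaction of a loop. Mayer's expansion of (\ref{loops}) gives
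\[
\log Z=\int\de\mu\,\big(\e^{-U_1}-1\big)+\sum_{k\geq2}\frac1{k!}\sum_G\int\de\mu^{\otimes k}\prod_i\e^{-U_1(\omega_i)}\prod_{\{i,i'\}\in G}\big(\e^{-U_2(\omega_i,\omega_{i'})}-1\big),
\]
where $G$ runs over the connected graphs on $[k]$. The restriction to $\mathcal M$ has been dropped, since the integrands vanish elsewhere.

Finitely many terms contribute to $z^n$. Fix one, with integrand $F_R$, and write $\omega_i=x+\eta_i$ with $\eta_1(0)=0$. The measure is then a constant multiple of $\de x\,\mu'(\de\eta)$ for a positive measure $\mu'$. Since $v$ is bounded, $|U_1|\leq C$ and
\[
\big|\e^{-U_2(\omega_i,\omega_{i'})}-1\big|\leq C\min\Big\{1,\ \sum_{m,m'}\int_0^\beta\de t\,\big|v\big(\eta_i(t+m\beta)-\eta_{i'}(t+m'\beta)\big)\big|\Big\}.
\]
We use the second bound on a spanning tree of $G$ and the first one on the other edges. This gives $|F_R(x+\eta)|\leq F^*(\eta)$, independently of $x$ and $R$. Integrating over the positions of the loops, starting from the leaves, we see that $F^*(\eta)(1+\sup|\eta_1|)^d$ is $\mu'$-integrable.

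Now $F_R(x+\eta)$ vanishes if $|x|>R+1+\sup|\eta_1|$. If $|x|<R-\max_i\sup|\eta_i|$, it equals the value $F_\infty(\eta)$ obtained by putting $\phi_R=1$. By dominated convergence,
\[
|\B_R|^{-1}\iint\de x\,\mu'(\de\eta)\,F_R(x+\eta)\to\int\mu'(\de\eta)\,F_\infty(\eta).
\]
The same argument applies to $|\B_L|^{-1}\log\Xi_L$ for the homogeneous gas. It shows that $b_n$ exists and is the sum of the same limiting integrals, with $B=0$ and without the term $-1$ for $k=1$. In $F_\infty$, the constant $B$ produces the factor $\e^{-n\beta B}$, and the term $-1$ produces $-b^0_n$. This proves the theorem.
\end{proof}

\section*{Appendix}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Lemma \ref{loc}]
By (\ref{free}), we may restrict the time integrals defining $K_a$ and $K^i_a$ to a fixed interval $[0,T]$. We write $\overline\Pi_i:=1-\Pi_i^{(l)}$. The commutator tends to $0$, because $\|[\Pi^{(l)},\e^{-ith}]\|\leq|t|\,\|[\Pi^{(l)},h]\|$.

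Let $w$ be a sum of potentials $v_b$ with $i\in b$. It is a uniform limit of finite sums $\sum\varphi(x_i)\varphi'(x_{a\setminus i})$, with $\varphi\in C^\infty_0$ and $\varphi'$ bounded. Hence $\|\overline\Pi_iwC_i\|\to0$ for every bounded one-particle operator $C$ such that all the products $\varphi C$ are compact. For $i=j$ we take $w=I_a$ and $C=g(t)$, and we conclude by dominated convergence.

Let $i\neq j$. Put $w:=I_a-I_{a\setminus i}$, $w':=V_{a\setminus j}-V_{a\setminus\{i,j\}}$ and $\widehat H:=h_i+H_{a\setminus\{i,j\}}$. Up to a phase, the integrand of $K_a-K^i_a$ is
\[
w\,g_j(t)\,\e^{-itH_{a\setminus j}}-iI_{a\setminus i}\,g_j(t)\int_0^t\de s\,\e^{-i(t-s)\widehat H}w'\e^{-isH_{a\setminus j}}.
\]
Multiply by $\overline\Pi_i$ on the left. In the second term we can move $\overline\Pi_i$ next to $w'$, with an error which tends to $0$ in norm. Then we write $w=w\langle p_i\rangle^{-1/2}\cdot\langle p_i\rangle^{1/2}\chi_i$, and similarly for $w'$. The norms of $\overline\Pi_iw\langle p_i\rangle^{-1/2}$ and $\overline\Pi_iw'\langle p_i\rangle^{-1/2}$ tend to $0$. On a unit vector, the remaining time integrals are bounded by (\ref{ls}), uniformly in $\zeta$.
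\end{proof}

\begin{proof}[Proof of Lemma \ref{alg}]
(a) If $J$ and $J'$ are of trace class in $\H_a$ and $\H_b$, then in $\H_{a\cup b}$
\begin{equation}\label{tensor}
\|JJ'\|_1\leq\|J\|_1\|J'\|_1.
\end{equation}
It suffices to check this for $J=|f\rangle\langle u|$ and $J'=|u'\rangle\langle f'|$ with unit vectors. Up to partial isometries, $JJ'$ is then the operator from $\H_{a\setminus b}$ to $\H_{b\setminus a}$ with the kernel $\int\de x_{a\cap b}\,u'(x_b)\overline{u(x_a)}$. This is a product of two operators of Hilbert-Schmidt norm $1$.

Let $M\in\J^r_a$, and let $q$ be a monomial of degree $k$ in the operators $h_i$. Write $q=q'q''$, where $q'$ contains the factors with $i\in a$ and has degree $k'$. Then
\begin{equation}\label{move}
qM=\big(q'M\Lambda_a^{-k'-r}\big)\,\Lambda_a^{k'+r}q''.
\end{equation}
This is a trace class operator in $\H_a$ times a polynomial of degree $k+r$. Applying (\ref{move}) twice and using (\ref{tensor}), we get $\J^r_a\J^s_b\subset\J^{r+s}_{a\cup b}$, with bounds on the seminorms. The same identity gives $\O^r_b\subset\O^r_a$ for $b\subset a$. The other products are handled by inserting powers of $\Lambda$ between the factors.

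(b) Insert powers of $\Lambda$ in the same way. One factor converges in trace norm. The other is bounded and converges strongly together with its adjoint. So the product converges in trace norm.
\end{proof}

\begin{proof}[Proof of Lemma \ref{heat}]
(a) The $(s+t)$-components of $XY$ are
\[
(XY)^a=\sum_{b\cup c=a}\big(X^b\otimes\e^{-sH^0_{a\setminus b}}\big)\big(Y^c\otimes\e^{-tH^0_{a\setminus c}}\big)
=\sum_{b\cup c=a}\big(X^b\e^{-tH^0_{b\setminus c}}\big)\big(\e^{-sH^0_{c\setminus b}}Y^c\big).
\]
They belong to $\J_a$ by Lemma \ref{alg}. Let $Y\in\MM_t$, and multiply by $\Lambda^k$ on both sides. By (\ref{move}), the left factor $\Lambda^k$ can be moved through $X^b$. For any polynomial $q$, the operator $q\,(Y^c\otimes\e^{-tH^0_{a\setminus c}})\Lambda^k$ is a finite sum of tensor products of a trace class operator in $\H_c$ and a bounded operator in $\H_{a\setminus c}$. So $XY\in\MM_{s+t}$ by (\ref{tensor}). The case $X\in\MM_s$ follows by taking adjoints.

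(b) We have $\E^\varnothing=1$. For $a\neq\varnothing$, take the $a$-component of $\partial_s\e^{-sH}=-H\e^{-sH}$ and solve for $\E^a$, with $\E^a(0)=0$:
\[
\E^a(s)=-s\int_0^1\de u\ \e^{-(1-u)sH_a}\sum_{b\cup c=a,\ c\neq a}v_b\,\big(\E^c(us)\otimes\e^{-usH^0_{a\setminus c}}\big).
\]
By induction on $|a|$, $\E^a(s)$ is polynomially bounded in $\J_a$ for $\re s\geq0$.

Now let $\re s\geq\delta$, and use a second induction. For $u\leq\frac12$, the operator $\Lambda^k\e^{-(1-u)sH_a}\Lambda^{k'}$ is bounded for all $k,k'$. The sum is in $\J_a$, so it becomes of trace class when multiplied by $\Lambda^{-k'}$ on the left and by $\Lambda^k$ on the right, if $k'$ is large. For $u\geq\frac12$, the induction hypothesis and the argument in (a) show that the sum remains of trace class when multiplied by $\Lambda^k$ on both sides, and $\Lambda^k\e^{-(1-u)sH_a}\Lambda^{-k}$ is bounded. In both cases the bounds are polynomial in $|s|$.
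\end{proof}

\end{document}
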